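\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\nind}[1]{\mathrel{{\not\downarrow}_{#1}}}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}
\title{The powers of rigid $\aleph_\epsilon$-saturated models of superstable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A superstable NDOP theory of any cardinality which has a rigid $\aleph_\epsilon$-saturated model has $2^\lambda$ of them in every uncountable power $\lambda$ in which it is stable, and none in any other power. NDOP cannot be omitted: there is a countable superstable theory whose rigid $\aleph_\epsilon$-saturated models occur exactly in the powers from $2^{\aleph_0}$ to $2^{\aleph_1}$.
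\end{abstract}

\section{Introduction}

Shelah [Sh-R] showed, against a conjecture of Ehrenfeucht, that the powers in which a theory has a rigid model can form a very complicated class. Shami and Shelah [SS] found a simple picture for $\aleph_\epsilon$-saturated models. Their main theorem says that a countable superstable NDOP theory with one rigid $\aleph_\epsilon$-saturated model has $2^\lambda$ of them in each power $\lambda>2^{\aleph_0}$. The proof rests on the characterization theorem of [Sh-401], which assumes countability. For an arbitrary superstable theory they give a sufficient condition, the absence of nontrivial nonorthogonal automorphisms, which yields rigid models in large powers $\delta=\aleph_\delta$.

We answer the following questions.\\
1) Is countability needed, and what is the exact range of $\lambda$?\\
2) Is NDOP needed?

In sections 2 and 3 we show that the sufficient condition of [SS] gives $2^\lambda$ rigid models in every uncountable $\lambda\ge\lambda(T)$, where $\lambda(T)$ is the first cardinal in which $T$ is stable. This holds for every superstable $T$, and the models can be taken $\kappa$-saturated for any $\kappa<\lambda$. The range is best possible.

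In section 4 we show that under NDOP the condition is also necessary, whatever the cardinality of $T$. This gives Theorem 4, which answers 1). Even for countable $T$ it adds the power $2^{\aleph_0}$, and all uncountable powers when $T$ is $\omega$-stable.

In section 5 we show that NDOP is needed. The uncountable spectrum of any sentence of $L_{\omega_1\omega}$ with the equicardinality quantifier is the class of powers of the rigid $\aleph_\epsilon$-saturated models of some many-sorted $\omega$-stable theory. From this we obtain the one-sorted theory of the abstract. We also obtain a theory for which the existence of a rigid $\aleph_\epsilon$-saturated model is independent of ZFC.

Our notation mostly follows [Sh-C]. $T$ is complete and superstable, and we work in $\mathcal M^{eq}$ for a large saturated $\mathcal M$. Equivalent formulas are identified, so $|T|\le\lambda(T)$. Lower case letters $a,b,c,\dots$ denote finite tuples, $A\ind{C}B$ denotes independence over $C$, and $U$ is Lascar rank. For infinite $\kappa$, a \emph{$\kappa$-model} is an $F^a_\kappa$-saturated model. An \emph{a-model} is an $\aleph_0$-model, that is, an $\aleph_\epsilon$-saturated model. When $\kappa$ is fixed, $N[A]$ is $F^a_\kappa$-prime over $NA$. ``Almost all'' means all but finitely many.

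\section{Building a model with only nonorthogonal automorphisms}

In this section $T$ is any superstable theory and $\kappa$ is a fixed infinite cardinal. As in [SS], we tell types apart by the ranks of well-founded trees placed above them. Without NDOP the model has no tree decomposition, so the trees must be recovered in another way. We recover them from the set of types of dimension $\kappa$.

\begin{definition}\em
A \emph{class} is a nonorthogonality class of stationary regular types. $\C(A)$ is the set of classes nonorthogonal to $A$. An automorphism $\sigma$ of an a-model $M$ is \emph{nonorthogonal} if it fixes each member of $\C(M)$; equivalently, $p\not\perp\sigma p$ for all nonalgebraic $p\in S(M)$. If also $\sigma\ne id$, it is an \emph{n.n.a.} The theory is \emph{strongly deep} if $\C(N')\neq\C(N)$ whenever $N'$ is $\aleph_\epsilon$-prime over an a-model $N$ and a realization of a regular type over $N$.
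\end{definition}

The last two notions are those of [SS]. We will prove the following.

\begin{theorem}
Let $T$ be strongly deep, $\lambda>\kappa$ and $\lambda\ge\lambda(T)$. There are $2^\lambda$ pairwise nonisomorphic $\kappa$-models of power $\lambda$ all of whose automorphisms are nonorthogonal.
\end{theorem}

The next two facts are standard; see [Sh-C, Chapters IV, V, X] and [Pi, Chapters 1, 8].

\begin{fact}
(a) Every nonalgebraic stationary type is nonorthogonal to some class. Each member of $\C(A)$ lies in $\C(A_0)$ for some finite $A_0\subseteq A$, and is fixed by every automorphism fixing $\acl(A)$ pointwise. Also $|\C(A)|\le|A|+\lambda(T)$.

(b) If $B\ind{A}C$ then $\C(AB)\cap\C(AC)=\C(A)$.

(c) If the sets $B_i$ are independent over $A$, then $c\ind{A}B_i$ for almost all $i$.

(d) A stationary type of weight one is nonorthogonal to exactly one class, called its class, and is orthogonal to the same types as that class.

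(e) Let $N$ be an a-model. Each member of $\C(N)$ contains a type over $N$, and any a-model properly extending $N$ realizes a regular type over $N$. Each tuple is domination equivalent over $N$ to a finite independent sequence of realizations of regular types over $N$; these types may be chosen at will within their classes. A tuple outside $N$ which is dominated over $N$ by one of weight one has weight one and the same class.
\end{fact}

\begin{fact}
Let $N$ be a $\kappa$-model.

(a) $N[A]$ exists, is unique over $NA$, has power at most $|NA|+\lambda(T)$, is dominated by $A$ over $N$, and contains no indiscernible set over $NA$ of power $>\kappa$. For $b$ of weight one over $N$, the isomorphism type of $N[b]$ over $N$ depends only on the class of $b/N$. A union of a chain of $\kappa$-models is a $\kappa$-model.

(b) For $P\in\C(N)$, all strong types in $P$ over finite subsets of $N$ have the same dimension $\dim(P,N)\ge\kappa$ in $N$. Along a continuous chain of steps $N'\prec N'[b]$ with $b/N'$ of weight one, this dimension grows by the number of steps in which $b/N'$ has class $P$.
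\end{fact}

It follows (compare [SS, Claim 1]) that
\begin{equation}\label{new}
\dim(P,N[b])=\kappa\quad\text{for all }P\in\C(N[b])\setminus\C(N).
\end{equation}
Indeed, take a strong type $p\in P$ over a finite $C\subseteq N[b]$ with $b\in C$ and $C\ind{C\cap N}N$. A Morley sequence of $p$ is independent from $N$ over $C$, hence indiscernible over $Nb$.

\begin{definition}\em
1) A \emph{germ} is a triple $(B,b,Q)$ with $B$ finite, $\stp(b/B)$ of weight one, and $Q\in\C(Bb)\setminus\C(B)$. Its \emph{foot} is the class of $\stp(b/B)$ and its \emph{top} is $Q$. It \emph{lies over} $N$ if $B\subseteq N$ and $b\ind{B}N$. In that case $Q\notin\C(N)$, by Fact 1(b).

2) A \emph{tower} is a chain of $\kappa$-models $K_0\prec K_1\prec\cdots$ with classes $R_0,R_1,\dots$ such that $K_{l+1}=K_l[b_l]$ for some germ $(B_l,b_l,R_{l+1})$ over $K_l$ with foot $R_l$.

3) $u(Q/A)=\min\{U(b/A):Q\in\C(Ab)\}$.
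\end{definition}

By Facts 1(e) and 2(a), $T$ is strongly deep if and only if every class is the foot of a germ. Clearly $u(Q/A)$ does not increase when $A$ grows.

\begin{claim}
Let $N$ be an a-model.

(1) A germ whose foot is in $\C(N)$ has a conjugate with the same foot lying over $N$.

(2) If $Q\in\C(Nc)$, $N\subseteq D$ and $c\ind{N}D$, then $u(Q/D)=u(Q/N)$.

(3) Let $K_0\prec\dots\prec K_m$ be a tower and $Q=R_m$. For each $l<m$ there is a germ $(B,b,Q)$ over $K_l$ with foot $R_l$, $b\in K_m$ and $U(b/B)=u(Q/K_l)$. Moreover $u(Q/K_0)>\dots>u(Q/K_{m-1})$.
\end{claim}

\begin{proofof}{Claim 1}
(1) Take a finite $A\subseteq N$ with the foot in $\C(A)$. Move $B$ into $N$ over $\acl(A)$, and then move $b$ over $\acl(B)$ to make it independent from $N$.

(2) Take $b$ attaining $u(Q/D)$, and a finite $B\subseteq D$ with $Q\in\C(Bb)$ and $b\ind{B}D$. Take a finite $A\subseteq N$ with $Q\in\C(Ac)$ and $c\ind{A}N$, and let $B'\subseteq N$ realize $\stp(B/A)$. Both $B$ and $B'$ are independent from $c$ over $A$. So some automorphism $\tau$ fixing $\acl(Ac)$ sends $B$ to $B'$. Then $Q=\tau Q\in\C(B'\tau b)$, and $u(Q/N)\le U(\tau b/B')=u(Q/D)$.

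(3) First, $b_l$ dominates $K_m$ over $K_l$. For if $e\ind{K_l}K_j$ with $j>l$, then $e\ind{K_j}b_j$ because $R_j\notin\C(K_l)$, and so $e\ind{K_l}K_{j+1}$.

Take $b$ attaining $u(Q/K_l)$, and a finite $B\subseteq K_l$ with $Q\in\C(Bb)$ and $b\ind{B}K_l$. Take a finite $C$ with $B\subseteq C\subseteq K_m$ and $Q\in\C(C)$, and replace $b$ by a realization of $\stp(b/C)$ in $K_m$. We still have $Q\in\C(Bb)$ and $U(b/B)=u(Q/K_l)$, so still $b\ind{B}K_l$. Also $b\notin K_l$, since $Q\notin\C(K_l)$. By domination, $b/K_l$ has weight one and class $R_l$, and $b\nind{K_l}b_l$. Hence $u(Q/K_{l+1})\le U(b/K_{l+1})<u(Q/K_l)$.
\end{proofof}

Call a germ $(B,b,Q)$ \emph{minimal} if $U(b/B)=u(Q/N)$ for an a-model $N$ over which it lies. The choice of $N$ is irrelevant. Given two choices $N_1,N_2$, move $N_2$ over $\acl(Bb)$ so that $b\ind{B}N_1N_2$, and apply Claim 1(2) with $D=N_1N_2$.

The \emph{kind} of a germ is the pair $(\mathbf q,U(b/B))$, where $\mathbf q$ is the orbit of $Q$ under $Aut(\mathcal M)$.

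\begin{claim}
If $T$ is strongly deep, there is a partial function $\chi$ from kinds to $\omega$, called colour, such that:

(i) for each class $P$ and $n<\omega$ there is a germ with foot $P$ whose top is the foot of a minimal germ of colour $n$;

(ii) if $\alpha<\beta$ and both values are defined, then $\chi(\mathbf q,\alpha)<\chi(\mathbf q,\beta)$.
\end{claim}

\begin{proofof}{Claim 2}
For orbits of classes, write $\mathbf p<\mathbf q$ if some germ has its foot in $\mathbf p$ and its top in $\mathbf q$. Germs can be stacked into towers by Claim 1(1), so $<$ is transitive by Claim 1(3).

Let $K(\mathbf p)$ be the set of kinds of minimal germs with foot in some $\mathbf p'>\mathbf p$, and let $L(\mathbf p)$ be the set of their first coordinates. Claim 1(3), applied to long towers, shows that $K(\mathbf p)$ is infinite. If $\mathbf q\in L(\mathbf p)$ then $K(\mathbf q)\subseteq K(\mathbf p)$ and $L(\mathbf q)\subseteq L(\mathbf p)$. Condition (i) says that every colour occurs in every $K(\mathbf p)$.

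Call $\mathbf p$ uniform if $|L(\mathbf q)|=|L(\mathbf p)|$ for all $\mathbf q\in L(\mathbf p)$. Every $L(\mathbf r)$ has a uniform member, namely one with $|L|$ least. Take a maximal family of uniform $\mathbf p$ with pairwise disjoint sets $L(\mathbf p)$. Every $L(\mathbf r)$ meets one of these sets. So it suffices, for each $\mathbf p$ in the family separately, to colour kinds with first coordinate in $L(\mathbf p)$ so that all colours occur in $K(\mathbf q)$ for each $\mathbf q\in L(\mathbf p)$.

Suppose $\mu=|L(\mathbf p)|$ is infinite. There are $\mu$ pairs $(\mathbf q,n)$ to attend to, and each $L(\mathbf q)$ has $\mu$ elements. In $\mu$ steps, give colour $n$ to a member of $K(\mathbf q)$ whose first coordinate has not been used before.

Suppose $L(\mathbf p)$ is finite. Then $L(\mathbf q)=L(\mathbf p)$ for all $\mathbf q\in L(\mathbf p)$, so these $K(\mathbf q)$ are one and the same infinite set. It contains kinds $(\mathbf r,\alpha_n)$ with $\alpha_0<\alpha_1<\cdots$. Put $\chi(\mathbf r,\alpha_n)=n$.
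\end{proofof}

\begin{definition}\em
An infinite family of classes $Q_i$ \emph{converges to} $P$ if there are germs $(B,b_i,Q_i)$ with foot $P$ and a common $B$, such that the $b_i$ are independent over $B$. It converges \emph{in colour $n$} if these germs, which need not be minimal, can be taken of colour $n$.
\end{definition}

The members of a convergent family are distinct, by Fact 1(b). Infinite subfamilies converge to the same class.

\begin{claim}
Let the germs $(B,b_i,Q_i)$ witness convergence to $P$.

(1) The family converges to no other class.

(2) Suppose $Q_i\in\C(N_i)$, where the $N_i\supseteq N$ are independent over an a-model $N$. Then $P\in\C(N)$, and $U(b_i/B)\ge u(Q_i/N)$ for almost all $i$.
\end{claim}

\begin{proofof}{Claim 3}
(1) Suppose $(B',b'_i,Q_i)$ witness convergence to $P'\ne P$. For almost all $i$ we have $b_i\ind{B}B'$ and $b'_i\ind{B'}B$. Then $Q_i\notin\C(BB')$, and $b_i\ind{BB'}b_i'$ by orthogonality. This contradicts Fact 1(b).

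(2) Take a finite $A\subseteq N$ with $B\ind{A}N$. For almost all $i$ we have $B\ind{N}N_i$ and $b_i\ind{B}A$. For these $i$, Claim 1(2) gives $u(Q_i/N)=u(Q_i/NB)\le U(b_i/B)$. Also $N_i\ind{A}B$ and $Q_i\notin\C(AB)$. If $P\notin\C(N)$, then $\stp(b_i/AB)$ is orthogonal to $A$, so $b_i\ind{AB}N_i$. Again this contradicts Fact 1(b).
\end{proofof}

\begin{proofof}{Theorem 1}
Fix $\chi$ as in Claim 2, and $S\subseteq\lambda$ of power $\lambda$. We build $\kappa$-models $M_0\prec M_1\prec\cdots$ of power $\lambda$, and let $M$ be their union. $M_0$ is saturated of power $\lambda$. It contains $\lambda$ independent copies of a germ, so $|\C(M_n)|=\lambda$ for all $n$.

\smallskip\noindent\emph{The tree of stage $n$.}
Fix a bijection $(P,j)\mapsto\alpha_{P,j}$ from $\C(M_n)\times\omega$ onto $S$. The tree consists of a root, \emph{nodes} and \emph{leaves}. Each node $\eta$ has an ordinal rank $\rk(\eta)$.
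\begin{itemize}
\item The children of the root are nodes $\eta_{P,j}$, called \emph{heads}. The head $\eta_{P,j}$ has rank $\alpha_{P,j}+1$. It has $\aleph_0$ children which are nodes, all of rank $\alpha_{P,j}$.
\item Any other node $\eta$ has $\aleph_1$ children which are nodes of rank $\beta$, for each $\beta<\rk(\eta)$.
\item Every node has in addition $\aleph_1$ children which are leaves.
\end{itemize}
The tree has power $\lambda$ and no infinite branch. We write $\eta^-$ for the parent of $\eta$, and $\nu\le\eta$ if $\eta$ equals or lies above $\nu$.

\smallskip\noindent\emph{The model $M_{n+1}$.}
For each $P\in\C(M_n)$ choose, by Claims 1(1) and 2(i), an infinite tower with $K_0=M_n$ and $R_0=P$, in which each $R_l$ with $l\ge1$ is the foot of a minimal germ of colour $n$. Choose such a germ over $K_l$, and let $K_l^*$ be prime over $K_l$ and its tuple. For $\eta\ge\eta_{P,j}$ of level $l$, the \emph{template} of $\eta$ is $K_l$ if $\eta$ is a node, and $K^*_{l-1}$ if $\eta$ is a leaf. In both cases it has the form $K_{l-1}[c]$, where $c$ comes from a germ.

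List the nodes and leaves so that parents come first. Starting from $M_n$, extend the current model $M'$ once for each $\eta$, taking unions at limits. Suppose $g_{\eta^-}$ embeds $K_{l-1}$ in $M'$; at the root it is the identity. Let $b_\eta$ realize the nonforking extension to $M'$ of $g_{\eta^-}(c/K_{l-1})$. Pass to $M'[b_\eta]$, and extend $g_{\eta^-}\cup\{(c,b_\eta)\}$ to an elementary embedding $g_\eta$ of the template into it. Let $N_\eta$ be the image of the template, and $R_\eta$ the image of the top of the germ. The model at the root is $M_n$.

By domination $N_\eta\ind{N_{\eta^-}}M'$. So the $N_\eta$ form an independent tree whose branches are towers, and $R_\eta\notin\C(M')$. In particular the $R_\eta$ are distinct and lie outside $\C(M_n)$. Put
$$X_n=\{R_\eta:\eta\text{ is a node of stage }n\},$$
and call $R_\nu$ a \emph{marker} if $\nu$ is a leaf. To finish the stage, for each $P\in\C(M_n)$ which is not a marker of an earlier stage, take $\lambda$ further steps of weight one and class $P$.

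A marker has dimension $\kappa$ when it appears, by (\ref{new}), and is afterwards the class of only countably many steps. Every other member of $\C(M)$ is the class of $\lambda$ steps. Thus \emph{the markers are exactly the classes of dimension $\kappa$ in $M$.}

We need one more property of the construction.
\begin{quote}
$(*)$ Let infinitely many $\nu_i$ of the same level, all nodes or all leaves, lie at or above distinct children of a node $\eta$. Then the $R_{\nu_i}$ converge to $R_\eta$. Likewise $(R_{\eta_{P,j}})_{j<\omega}$ converges to $P$.
\end{quote}
Indeed, the $\nu_i$ have the same template. Take the germ given by Claim 1(3) in that template, over the template of $\eta$. Its images under the $g_{\nu_i}$ have a common base and are independent over it. The statement about heads is proved in the same way.

\smallskip\noindent\emph{Recovering $X_n$.}
Let $Y_n$ be the set of limits in colour $n$ of uncountable families of markers. With $X_{-1}=\C(M_{-1})=\emptyset$, we claim that
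\begin{equation}\label{rec}
X_n=Y_n\setminus\big(\C(M_{n-1})\cup X_{n-1}\big).
\end{equation}
The leaves of a node $\eta$ of stage $n$ show that $R_\eta\in Y_n$. As $X_n\cap\C(M_n)=\emptyset$, this gives one inclusion.

For the other, let the germs $(B,b_i,R_{\nu_i})$ witness $P\in Y_n$. Passing to an infinite subfamily, we may assume that the $\nu_i$ are leaves of one stage $m$ and one level, and lie at or above distinct children of one vertex $\eta$. If $\eta$ is the root then $P\in\C(M_m)$, by Claim 3(2). Otherwise $P=R_\eta$, by $(*)$ and Claim 3(1). So if $m<n$ then $P\in\C(M_{n-1})\cup X_{n-1}$.

Suppose $m\ge n$. By Claim 3(2), for some $i$,
$$U(b_i/B)\ \ge\ u(R_{\nu_i}/N_\eta)\ \ge\ u(R_{\nu_i}/N_{\nu_i^-}).$$
Paired with the orbit of $R_{\nu_i}$, the left-hand ordinal has colour $n$ and the right-hand one has colour $m$. By Claim 2(ii), $m=n$ and both inequalities are equalities. By Claim 1(3), $\eta=\nu_i^-$. So $\eta$ is a node and $P=R_\eta\in X_n$.

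\smallskip\noindent\emph{Recovering ranks and heads.}
Suppose a family $(R_{\nu_i})$ from $X_n$ converges to $R_\nu\in X_n$. Since the tree has no infinite branch, infinitely many $\nu_i$ lie at or above distinct children of some $\eta$. By Claim 3(2), $R_\nu\in\C(N_\eta)$. This forces $\nu\le\eta$, since otherwise $N_\nu\ind{N_{\nu^-}}N_\eta$ and Fact 1(b) would give $R_\nu\in\C(N_{\nu^-})$. Hence $\rk(\nu)>\rk(\nu_i)$ for some $i$.

Together with $(*)$ this shows that $\rk(\nu)>\beta$ if and only if $R_\nu$ is the limit of a family from $X_n$ of ranks $\ge\beta$. So the ranks are determined inductively by the set $X_n$.

Suppose now that the family is uncountable. We can then arrange that uncountably many $\nu_i$ of one level lie at or above distinct children of $\eta$. As before $\eta$ is not the root, so $\nu=\eta$ by $(*)$, and $\nu$ is not a head. Therefore the heads are exactly the nodes $\nu$ of positive rank such that $R_\nu$ is not the limit of an uncountable family from $X_n$.

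\smallskip\noindent\emph{Conclusion.}
Let $\sigma\in Aut(M)$, extended to $\mathcal M$. It preserves markers, colours and convergence, hence every $Y_n$. We show by induction that it preserves $X_n$ and fixes $\C(M_n)$ pointwise. The first statement follows from (\ref{rec}) and the induction hypothesis. So $\sigma$ preserves the ranks and heads of stage $n$. Distinct heads have distinct ranks, so $\sigma$ fixes every $R_{\eta_{P,j}}$. By $(*)$ and Claim 3(1) it fixes every $P\in\C(M_n)$. Thus $\sigma$ is nonorthogonal.

Finally, $X_0=Y_0$, and the set $\{\alpha+1:\alpha\in S\}$ of ranks of its heads is an isomorphism invariant of $M$. There are $2^\lambda$ choices of $S$.
\end{proofof}

\section{The existence of many rigid models}

In this section $T$ is still any superstable theory. We obtain Theorem 3 of [SS] without the restriction to powers $\delta=\aleph_\delta$.

\begin{theorem}
Suppose that no $\kappa$-model of $T$ has an n.n.a. Then $T$ has $2^\lambda$ nonisomorphic rigid $\kappa$-models of power $\lambda$, for every $\lambda>\kappa$ with $\lambda\ge\lambda(T)$. If $\kappa\ge\lambda(T)$, it is enough to assume that the saturated model of power $\kappa$ has no n.n.a.
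\end{theorem}

\begin{proofof}{Theorem 2}
By Theorem 1 it suffices to show that $T$ is strongly deep. Suppose that $P$ is the foot of no germ. Let $N$ be a $\kappa$-model, and let $a,b$ be independent realizations of a type over $N$ in $P$. Then $\C(N[a][b])=\C(N)$, and hence $\C(N[ab])=\C(N)$. By uniqueness, $N[ab]$ has an automorphism over $N$ which exchanges $a$ and $b$. It is an n.n.a., a contradiction.

The last sentence is proved as in [SS]. Given an n.n.a.\ $\sigma$ of a $\kappa$-model, close off in $\omega$ steps to get a $\sigma$-invariant saturated submodel of power $\kappa$ on which $\sigma\neq id$.
\end{proofof}

\begin{remark}\em
No other $\lambda$ is possible. $T$ is stable in the power of any a-model, so that power is at least $\lambda(T)$. A $\kappa$-model of power $\kappa$ is saturated, so it is not rigid.
\end{remark}

\section{A characterization for superstable NDOP theories}

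In this section $T$ is superstable with NDOP, of any cardinality. Thus if $M_1\ind{M_0}M_2$ are a-models and $M_3$ is $\aleph_\epsilon$-prime over $M_1M_2$, then $\C(M_3)=\C(M_1)\cup\C(M_2)$. Brackets denote $\aleph_\epsilon$-prime models. The letters $A_0\subseteq A_1\cap A_2$ denote algebraically closed sets.

\begin{fact}
(a) {\rm [SS, Theorem 2]} A superstable theory with a rigid a-model is strongly deep.

(b) {\rm [Sh-C, X \S7]; see also [LS, Lemma 3.11].} Under NDOP a regular type of positive depth is trivial. So if $T$ is strongly deep, pairwise independent realizations of a regular type over an a-model are independent.
\end{fact}

\begin{theorem}
Let $T$ be strongly deep. If some a-model has an n.n.a., then every a-model has one.
\end{theorem}

For countable $T$, [SS] obtain a nontrivial automorphism by applying [Sh-401] to the conjugates of the restrictions of the given n.n.a. We start from the same maps and amalgamate them directly. In the next two lemmas $T$ is strongly deep. Part (2) of the first is essentially in [Go].

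\begin{lemma}
(1) If $A_1\ind{A_0}A_2$ then $\C(A_1A_2)=\C(A_1)\cup\C(A_2)$.

(2) Tuples which are pairwise independent over a set are independent over it. If $N$ is an a-model and $c\nind{N}d$, then some $e$ with $e/N$ regular forks over $N$ with both $c$ and $d$.

(3) If $A_1\ind{A_0}A_2$, then for every $c$ there are sets $B_i=\acl(A_ie_i)$ with $B_1\ind{A_0}B_2$ and $c\in\acl(B_1B_2)$.
\end{lemma}

\begin{proofof}{Lemma 1}
(1) Extend $A_0,A_1,A_2$ in turn, each time independently from what is already present, to a-models with $M_1\ind{M_0}M_2$ and $M_i\ind{A_i}A_1A_2$. Apply NDOP and Fact 1(b).

(2) We may assume the base is an a-model $N$. By Fact 1(e), replace each tuple by a domination equivalent independent sequence of regular elements, using one type from each class. This affects neither independence nor pairwise independence. By Fact 3(b) and orthogonality, any dependence among the regular elements is a dependence between two of them. Both statements follow.

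(3) Choose $B_1\ind{A_0}B_2$ of the given form with $U(c/B_1B_2)$ least. Suppose $q=\stp(c/B_1B_2)$ is nonalgebraic. It is nonorthogonal to a class, which by (1) lies in $\C(B_1)$, say. So $q\not\perp r$ for some $r\in S(B_1)$. Hence some Morley sequences of $q$ and of $r|\acl(B_1B_2)$ are dependent over $B_1B_2$. By (2), some $e$ realizing $r|\acl(B_1B_2)$ forks with $c$ over $B_1B_2$. Replacing $B_1$ by $\acl(B_1e)$ lowers the rank, a contradiction.
\end{proofof}

Say that a class $Q$ is \emph{free from $A_i$ over $A_0$} if $Q\in\C(A_0b)$ for some $b\ind{A_0}A_i$.

\begin{lemma}
$A_1\ind{A_0}A_2$ if and only if every class is free over $A_0$ from $A_1$ or from $A_2$.
\end{lemma}

\begin{proofof}{Lemma 2}
Suppose $A_1\ind{A_0}A_2$ and $Q\in\C(c)$. By Lemma 1(3) and (1), $Q$ lies in $\C(B_1)$ or in $\C(B_2)$. Accordingly it is free from $A_2$ or from $A_1$.

Suppose $A_1\nind{A_0}A_2$. Take an a-model $N\supseteq A_0$ with $N\ind{A_0}A_1A_2$. By Lemma 1(2), some regular $e$ forks over $N$ with both $A_1$ and $A_2$. Take $Q\in\C(N[e])\setminus\C(N)$. If $Q\in\C(Nb)$, then $b\nind{N}e$ by Fact 1(b) and domination. Since $e$ has weight one, we get
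\begin{equation}\label{fork}
Q\in\C(Nb)\ \Longrightarrow\ b\nind{N}A_i\qquad(i=1,2).
\end{equation}
Assume that $Q$ is free from $A_1$, say, with witness $b$. Apply Lemma 1(3) and (1) to $N\ind{A_0}A_1$. This gives algebraically closed $D\supseteq N$ and $C\supseteq A_1$ with $D\ind{A_0}C$ and $Q\in\C(D)\cup\C(C)$. As $D\ind{N}A_1$, (\ref{fork}) excludes $Q\in\C(D)$. So $Q\in\C(C)$, and we may move $b$ over $C$ to arrange $b\ind{C}N$. Then $N\ind{A_0}A_1b$, whence $b\ind{N}A_1$. This contradicts (\ref{fork}).
\end{proofof}

\begin{proofof}{Theorem 3}
Call a set \emph{small} if it is the algebraic closure of a finite set. An elementary map with algebraically closed domain $A$ acts on $\C(A)$, by Fact 1(a). Call a family of elementary maps between small sets a \emph{system} if
\begin{itemize}
\item each member fixes every class nonorthogonal to its domain, and
\item for each member and each $c$, some member extends it and is defined at $c$.
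\end{itemize}
Let $\F$ be the union of all systems. It is a system, and it is closed under conjugation and under restriction to small sets.

Let $\sigma_0$ be an n.n.a.\ of an a-model $N_0$. The conjugates of its restrictions to small sets form a system, because any $c$ can be moved into $N_0$ over $\acl(A\cup\sigma_0A)$ when $A\subseteq N_0$ is small. So $\F$ has a member which is not an identity map.

\smallskip\noindent\emph{Step 1. Let $f_1,f_2\in\F$ have domains $A_1\ind{A_0}A_2$ and agree on $A_0$. Then $f_1A_1\ind{f_1A_0}f_2A_2$.}

Let $Q$ be a class. By Lemma 2 it is free from some $A_i$ over $A_0$, with a witness $b$. Extend $f_i$ to $g\in\F$ defined at $b$. As $gQ=Q$, the tuple $gb$ shows that $Q$ is free from $f_iA_i$ over $f_iA_0$. Now apply Lemma 2 again.

\smallskip\noindent\emph{Step 2. Let $A_1\ind{A_0}A_2$ be small, and let $h$ be elementary with domain $\acl(A_1A_2)$. If $h|A_1$ and $h|A_2$ are in $\F$, then $h\in\F$.}

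We check that all such maps $h$ form a system. The first condition holds by Lemma 1(1). Given $c$, take $B_1,B_2$ as in Lemma 1(3), and extend $h|A_i$ to $g_i\in\F$ with domain $B_i$. We have $B_1\ind{A_1}\acl(A_1A_2)$ and $B_2\ind{A_2}B_1\acl(A_1A_2)$. By Step 1 the same holds for the images. By stationarity, $h\cup g_1$ and then $h\cup g_1\cup g_2$ are elementary. Any elementary extension of this map to $\acl(B_1B_2)$ is as required.

\smallskip\noindent\emph{Step 3.} Let $M$ be an a-model. By conjugating, find a non-identity $f_0\in\F$ with domain and range in $M$. Let $f\supseteq f_0$ be maximal among the elementary maps $D\to M$, with $D\subseteq M$ algebraically closed, whose restrictions to small sets all lie in $\F$.

Suppose $c\in M\setminus D$. Take a small $A_0\subseteq D$ with $c\ind{A_0}D$, and extend $f|A_0$ to $g\in\F$ with domain $A_1=\acl(A_0c)$. Conjugating over $\acl(A_1\cup fA_0)$, we may assume that $gc\in M$. Step 1, applied to each small $A_2$ with $A_0\subseteq A_2\subseteq D$, gives $gA_1\ind{fA_0}fD$. So $f\cup g$ is elementary. By Step 2, any elementary extension of it to $\acl(Dc)$ contradicts the maximality of $f$. Hence $D=M$.

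Now $f$ fixes every member of $\C(M)$, so $\C(fM)=\C(M)$. If $fM\ne M$, then $M$ contains $(fM)[e]$ for some regular $e$, contrary to strong depth. So $f$ is an n.n.a.\ of $M$.
\end{proofof}

\begin{theorem}
For a superstable NDOP theory $T$ of any cardinality, the following are equivalent.

(i) $T$ has a rigid $\aleph_\epsilon$-saturated model.

(ii) No $\aleph_\epsilon$-saturated model of $T$ has an n.n.a.

(iii) Whenever $\aleph_0\le\kappa<\lambda$ and $\lambda\ge\lambda(T)$, $T$ has $2^\lambda$ nonisomorphic rigid $F^a_\kappa$-saturated models of power $\lambda$.
\end{theorem}

\begin{proofof}{Theorem 4}
(i)$\to$(ii) follows from Fact 3(a) and Theorem 3. (ii)$\to$(iii) is Theorem 2, and (iii)$\to$(i) is clear.
\end{proofof}

\section{Theories with DOP}

In this section all theories are countable. Let $\psi$ be a sentence of $L_{\omega_1\omega}(I)$, where H\"artig's quantifier $I$ says that two formulas define sets of the same cardinality. Let $\Sp(\psi)$ be the class of uncountable powers of models of $\psi$.

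\begin{theorem}
There is a complete many-sorted $\omega$-stable theory $T_\psi$ which has $2^\lambda$ rigid a-models of power $\lambda$ for each $\lambda\in\Sp(\psi)$, and none of any other power.
\end{theorem}

\begin{theorem}
There is a complete one-sorted superstable theory $T^*_\psi$ which has a rigid a-model if and only if $\Sp(\psi)\ne\emptyset$. If $\Sp(\psi)=\{\mu\}$, it has one of power $\lambda$ if and only if $\mu+2^{\aleph_0}\le\lambda\le2^\mu$.
\end{theorem}

We code a structure by comparing dimensions, which is Shelah's usual use of DOP. We then arrange that an automorphism appears exactly when the coded structure violates a requirement. These automorphisms come from a linearized inverse system, a device going back to Higman and Stone [HS]. They are built into the theory by covers, which are a $\bigvee$-definable relative of those in [Hr].

\subsection{Covers}

A \emph{$\bigvee$-definable groupoid} in $T$ has a $\emptyset$-definable set $D$ of objects. Its arrows form a countable union of $\emptyset$-definable sets of imaginaries, called pieces, on which the groupoid operations are definable.

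A \emph{cover} of $M\models T$ has a new sort $S$, a map $\pi:S\to D$, and a free action of the groupoid. That is, an arrow $d\to d'$ maps $\pi^{-1}(d)$ onto $\pi^{-1}(d')$, functorially, and distinct arrows agree nowhere. We require infinitely many orbits over each connected component. These numbers of orbits are the \emph{dimensions} of the cover, and they can be prescribed freely. The language has a symbol for $\pi$, and one for the action of each piece.

\begin{lemma}
Let $T$ be complete and $\omega$-stable. The covers of the $\omega$-saturated models of $T$ are exactly the $\omega$-saturated models of a complete $\omega$-stable theory $T^+$. Tuples from the old sorts with the same type in $T$ have the same type in $T^+$.
\end{lemma}

\begin{proofof}{Lemma 3}
Consider pairs $(a,\bar y)$, where the $y_i\in S$ lie in distinct orbits and $a$ is an old imaginary tuple which includes the $\pi y_i$. Match two such pairs, in two covers of $\omega$-saturated models, when their old tuples have the same type in $T$. By freeness this gives a partial isomorphism.

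These maps form a back-and-forth system. To add an element $gy_i$, add the arrow $g$ to $a$. To add an element $y$ of a new orbit, add $\pi y$ to $a$ and choose an unused orbit on the other side. So all these covers have one complete theory $T^+$, and the statement about types holds. An $\omega$-saturated model of $T^+$ is such a cover, by compactness. Every such cover is back-and-forth equivalent to it, and is therefore $\omega$-saturated.

Let $M_0\models T^+$ be countable and $y\in S$. If $y=gy_0$ with $y_0\in M_0$, the type of $y$ over $M_0$ is determined by $y_0$ and the $T$-type of $g$ over the old part of $M_0$. Otherwise it is determined by the $T$-type of $\pi y$ over that part. So $T^+$ is $\omega$-stable.
\end{proofof}

Consequently a sequence of $\omega$ covers also yields a complete $\omega$-stable theory. Its $\omega$-saturated models, which are its a-models, are obtained by choosing the dimensions freely at each step.

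If the groupoid is a $\bigvee$-definable equivalence relation $E$ on $D$, we call $S$ a \emph{fibre sort over $(D,E)$} and write $S(d)$ for $\pi^{-1}(d)$. For $d\,E\,d'$ the bijection $S(d)\to S(d')$ is called \emph{transport}. The dimension at $d$ is $|S(d)|$.

\subsection{The theory $T_\psi$}

Call a structure \emph{standard} if $\approx$ is an equivalence relation on it with infinitely many classes $[x]$, all infinite, and $x\prec y$ implies $|[x]|<|[y]|$.

\begin{lemma}
There are a countable relational language $L$ containing $\approx$ and $\prec$, and a countable set $\Sigma$ of sentences $\forall\bar x\exists t\bigvee_k\ell_k$ with literals $\ell_k$, such that $\Sp(\psi)$ is the class of uncountable powers of standard models of $\Sigma$.
\end{lemma}

\begin{proofof}{Lemma 4}
Push negations inward. Replace each assertion $|A|=|B|$ by the assertion that a new function, with parameters, is a bijection from $A$ to $B$. Replace $|A|\ne|B|$ by the following assertion, or the same with $A,B$ exchanged: either $|A|\le n<|B|$ for some $n<\omega$, or new functions embed $A$ in $[x]$ and $[y]$ in $B$ for some $x\prec y$. Nothing is lost, since on a set of power $\lambda$ we can choose $\approx$ to have classes of all infinite powers $\le\lambda$.

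Now replace functions by their graphs, and introduce a predicate for each subformula. The axioms saying that this predicate implies the appropriate combination of the predicates of the immediate subformulas have the required form.
\end{proofof}

The first sort $H$ of $T_\psi$ carries only an equivalence relation $\approx$ with infinitely many classes, all infinite. All other sorts are covers. Let $\sim$ be equality on $H$, the relation of lying in the same orbit on the other sorts, and the coordinatewise relation on tuples. It is $\bigvee$-definable.

\smallskip\noindent\emph{Codes.}
The code symbols are the symbols of $L$ other than $\approx$, two more symbols $<$ (binary) and $W$ (unary) on $H$, and a symbol $J_s$ on $s\times H$ for every sort $s$. They are not in the language of $T_\psi$. For each code symbol $R$ we add two fibre sorts $F^0_R,F^1_R$ over the corresponding product of sorts, with the relation $\sim$. We write
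$$R(\bar u)\ \text{ for }\ |F^0_R(\bar u)|<|F^1_R(\bar u)|,\qquad
R^-(\bar u)\ \text{ for }\ |F^1_R(\bar u)|<|F^0_R(\bar u)|.$$
These relations are $\sim$-invariant and are preserved by isomorphisms.

\smallskip\noindent\emph{Clauses.}
We list some requirements on a model, called clauses.
\begin{enumerate}
\item[(C1)] The sentences of $\Sigma$, read in $H$, with $R^-$ in place of $\neg R$ for code symbols $R$.
\item[(C2)] For all $x,y\in H$: $\prec^-(x,y)$ or $|[x]|<|[y]|$.
\item[(C3)] For each sort $s$: $\forall x\in s\ \exists t\in H\ J_s(x,t)$.
\item[(C4)] For each sort $s$: if $x_0,x_1\in s$, $x_2\in H$ and $x_0\not\sim x_1$, then $J_s^-(x_0,x_2)$ or $J^-_s(x_1,x_2)$.
\end{enumerate}
A literal in $=$ or $\approx$ can be written $|\emptyset|<|Y|$, where $Y$ is $H$ if the literal is true and $\emptyset$ otherwise. So each clause says that a condition
\begin{equation}\label{clause}
\exists t\in H\ \bigvee_k\ |X_k(\bar a,t)|<|Y_k(\bar a,t)|
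\end{equation}
holds for all parameters $\bar a$, or, in (C4), for all $\bar a$ with $a_0\not\sim a_1$. Each $X_k$ and $Y_k$ is a fibre of some $F^i_R$, or a subset of $H$ defined from parameters in $H$. Each is empty or infinite.

\smallskip\noindent\emph{The groups of a clause.}
Fix a clause. Let $V(\bar a)$ be the disjoint union of all the sets $X_k(\bar a,t)$ and $Y_k(\bar a,t)$, each element being tagged with $k$, $t$ and its side. For a finite tuple $\bar v$ from $V(\bar a)$, let $\Omega(\bar a,\bar v)$ be the set of functions $m$ on the entries of $\bar v$ such that:
\begin{itemize}
\item if $v\in Y_k(\bar a,t)$ then $m(v)\in X_k(\bar a,t)$;
\item if $v\in X_k(\bar a,t)$ then $m(v)\in Y_k(\bar a,t)\cup\{v\}$;
\item if $v,w$ are entries and $m(v)=w$, then $m(w)=v$.
\end{itemize}
Let $G(\bar a,\bar v)$ be the $\mathbb F_2$-vector space with basis $\Omega(\bar a,\bar v)$. Write $\bar v\subseteq\bar v'$ for inclusion of the sets of entries. Restriction of functions then induces a linear map $g\mapsto g|\bar v$ from $G(\bar a,\bar v')$ to $G(\bar a,\bar v)$. The empty tuple is allowed.

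\begin{claim}
The inverse limit of the groups $G(\bar a,\bar v)$ is nonzero if and only if {\rm(\ref{clause})} fails at $\bar a$.
\end{claim}

\begin{proofof}{Claim 4}
Suppose (\ref{clause}) fails. Choose injections $Y_k(\bar a,t)\to X_k(\bar a,t)$ for all $k,t$. They define an involution of $V(\bar a)$ which fixes the unmatched points. Its finite restrictions form a nonzero element of the limit.

Conversely, let $(\gamma_{\bar v})$ be in the limit, and let $m_0$ occur in $\gamma_{\bar v_0}$. For $v,w\in V(\bar a)$ take $\bar v\supseteq\bar v_0v$. Let $e(v,w)\in\mathbb F_2$ count the functions $m$ occurring in $\gamma_{\bar v}$ with $m\supseteq m_0$ and $m(v)=w$. By coherence this does not depend on $\bar v$. For each $v$, only finitely many $e(v,w)$ are nonzero, and their sum is $1$. Taking $\bar v\supseteq\bar v_0vw$ shows that $e(v,w)=e(w,v)$.

Send each $y\in Y_k(\bar a,t)$ to some $x$ with $e(y,x)=1$. This is a finite-to-one map into $X_k(\bar a,t)$, which is empty or infinite. So $|Y_k(\bar a,t)|\le|X_k(\bar a,t)|$ for all $k$ and $t$.
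\end{proofof}

The \emph{shape} of $\bar v$ is the list of the indices $k$ and sides of its entries. For a fixed shape the pairs $(\bar a,\bar v)$ form a definable set. The group $G(\bar a,\bar v)$ is $\bigvee$-definable, as its elements are the finite subsets of the definable set $\Omega(\bar a,\bar v)$.

If $\bar a\sim\bar a'$, then transport on the fibres and the identity on $H$ give a bijection $V(\bar a)\to V(\bar a')$. This induces isomorphisms of the groups, which commute with restriction. We call all these maps transport; they compose coherently. For each clause we add the following sorts.

\smallskip\noindent\emph{Torsor sorts.}
For each shape, take the groupoid whose objects are the pairs $(\bar a,\bar v)$. An arrow from $(\bar a,\bar v)$ is given by $\bar a'\sim\bar a$ and $g\in G(\bar a,\bar v)$, and its target is the transport of $(\bar a,\bar v)$ to $\bar a'$. Composition adds the labels $g$, after transport. Add a cover for this groupoid. Arrows with $\bar a'=\bar a$ act as translations $z\mapsto z+g$. The action of an arrow with $g=0$ is again called transport.

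\smallskip\noindent\emph{Link sorts.}
For two shapes, let $D$ consist of the pairs $(z,z')$ with $\pi z=(\bar a,\bar v)$, $\pi z'=(\bar a,\bar v')$ and $\bar v\subseteq\bar v'$. Declare $(z,z')$ equivalent to every simultaneous transport of $(z+g|\bar v,\ z'+g)$, for $g\in G(\bar a,\bar v')$. Add a fibre sort over this equivalence relation.

\smallskip\noindent\emph{Pin sorts, for (C4) only.}
For each shape, let $D$ consist of the $z$ whose parameter has $a_0=a_1$. Two of them are equivalent if one is a transport of the other. Add a fibre sort over this equivalence relation.

\smallskip
Each new sort calls for countably many further sorts, and each refers to finitely many earlier ones. So the whole construction can be arranged in order type $\omega$, omitting any step with $D=\emptyset$. This defines $T_\psi$. Call an automorphism $\sigma$ \emph{close} if $\sigma x\sim x$ for all $x$.

\begin{lemma}
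An a-model of $T_\psi$ has a nontrivial close automorphism if and only if some clause fails in it.
\end{lemma}

\begin{proofof}{Lemma 5}
Suppose a clause fails at $\bar a$. By Claim 4 take a nonzero $(\gamma_{\bar v})$ in the limit, and transport it to all $\bar a'\sim\bar a$. For $z$ in a torsor sort of this clause, lying over $(\bar a',\bar v)$ with $\bar a'\sim\bar a$, put $\gamma_z=\gamma_{\bar v}$. For all other elements of torsor sorts put $\gamma_z=0$.

We define a close automorphism sort by sort. On $H$ it is the identity. In a fibre sort, $\sigma y$ is the transport of $y$ to $\sigma(\pi y)$. In a torsor sort, $\sigma z$ is the transport of $z+\gamma_z$ to $\sigma(\pi z)$. At each step we must check that $\sigma d$ lies in the component of $d$, for every object $d$.
\begin{itemize}
\item For $F^i_R$, this holds because $\sigma$ is close on the earlier sorts.
\item For a torsor sort, it holds because $\sigma$ acts on each $V(\bar b)$ as transport to $V(\sigma\bar b)$.
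\item For a link sort, it holds because $(\gamma_{\bar v})$ is coherent.
\item For a pin sort, it holds because $\gamma_z=0$ on $D$. Indeed, a clause (C4) can fail only at parameters with $a_0\not\sim a_1$.
\end{itemize}
The extended map permutes each orbit. It respects the action, since transports compose coherently and the groups are abelian. So $\sigma$ is a close automorphism. Some $\gamma_z$ is nonzero, so $\sigma\ne id$.

Conversely, suppose all clauses hold and $\sigma$ is close. It is the identity on $H$. If $\sigma$ fixes the base point of an element $y$ of a fibre sort, then $\sigma y\sim y$ gives $\sigma y=y$. By induction on the sorts, it remains to treat the torsor sorts of a clause whose parameter sorts are fixed pointwise.

In that case $\sigma$ fixes every $V(\bar a)$ pointwise, by the remark just made. So $\sigma z=z+g_z$ for a unique $g_z\in G(\pi z)$. Let $(z,z')$ be a pair as in a link sort, and let $y$ lie over it. From $\sigma y\sim y$ we see that $(\sigma z,\sigma z')$ is equivalent to $(z,z')$, that is, $g_z=g_{z'}|\bar v$. Hence for each $\bar a$ the $g_z$ define an element of the inverse limit.

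By Claim 4 this element is zero, except possibly when the clause is (C4) and $a_0\sim a_1$. In that case transport $z$ to some $z'$ whose parameter has $a_0=a_1$. Closeness on the pin sort gives $g_{z'}=0$. Since $\sigma$ fixes the arrow from $z$ to $z'$, also $g_z=0$. Thus $\sigma=id$.
\end{proofof}

\begin{proofof}{Theorem 5}
Suppose all clauses hold in an a-model $M$. By (C3) and (C4), each sort has at most $|H|$ orbits. An orbit is no larger than the union of the earlier sorts, so by induction $|M|=|H|$. By (C3) two fibres have different infinite powers, so $M$ is uncountable. By (C1) and (C2) the coded structure on $H$ is a standard model of $\Sigma$. So $|M|\in\Sp(\psi)$. By Lemma 5,
\begin{quote}
$(**)$ every a-model of $T_\psi$ whose power is not in $\Sp(\psi)$ has a nontrivial close automorphism.
\end{quote}

Now let $\lambda\in\Sp(\psi)$, and let $H$ carry a standard model of $\Sigma$ of power $\lambda$. Interpret $<$ as a well-ordering of type $\lambda$, and $W$ as any subset. Build the remaining sorts in order. Once $s$ is built, interpret $J_s$ as the graph of an injection of $s/{\sim}$ into $H$. Give $F^0_R,F^1_R$ the dimensions $(\aleph_0,\lambda)$ where $R$ is to hold, and $(\lambda,\aleph_0)$ elsewhere. Let all other dimensions be $\aleph_0$.

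The resulting a-model has power $\lambda$ and satisfies all clauses. An automorphism preserves $<$, so it is the identity on $H$. It preserves each $J_s$, so it is close. By Lemma 5 it is the identity. Different sets $W$ give nonisomorphic models.
\end{proofof}

\subsection{One sort}

Taking the union of the sorts would not do, because the elements of no sort in an a-model could be permuted freely. Instead we place a model of $T_\psi$ above every element. Make the language of $T_\psi$ relational. On each sort write $\sim$ as a countable union of formulas, called its pieces, one of which is equality.

An \emph{array} is a set of \emph{vertices} with a partial parent function $w\mapsto w^-$ without cycles, together with a model $M_w\models T_\psi$ for each vertex $w$. The children of $w$ are identified with the $\sim$-classes of $M_w$.

A \emph{point over $w$} chooses an element of the class $v$ for each of $v=w,w^-,w^{--},\dots$ which has a parent. These elements are its \emph{coordinates}. There is exactly one point over each root. In each connected component without a root we fix one point, and keep only the points which agree with it from some ancestor on.

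The parent $fx$ of a point is obtained by dropping its first coordinate. So the children of a point over $w$ form a copy of $M_w$. The points form a one-sorted structure with the following relations:
\begin{itemize}
\item for each sort $s$, the graph of $f$ restricted to the points whose first coordinate has sort $s$ (there is no symbol for $f$ itself);
\item the relations of $T_\psi$, on the children of each point;
\item for each sequence $\bar\theta=(\theta_0,\dots,\theta_{k-1})$ of pieces of $\sim$, the relation $E_{\bar\theta}(x,y)$. It says that $x,y$ lie over the same vertex, $f^kx=f^ky$, and their $i$-th coordinates satisfy $\theta_i$ for $i<k$.
\end{itemize}
The \emph{history} of a point is the sequence of the $1$-types of its coordinates. An array is \emph{rich} if every $M_w$ is $\omega$-saturated, and every sequence of $1$-types of $T_\psi$ of length $\le\omega$ is the history of points in infinitely many components.

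\begin{lemma}
The rich arrays are exactly the a-models of a complete superstable theory $T^*_\psi$.
\end{lemma}

\begin{proofof}{Lemma 6}
We first describe a back-and-forth system between two rich arrays. Take on each side finitely many vertices with all their ancestors, and a bijection $h$ between these sets which preserves parents and roots. Take finite elementary maps $h_w:M_w\to M'_{hw}$, such that $h_{v^-}$ sends some element of $v$ into $hv$ whenever $v$ is a non-root vertex in the domain of $h$. Along each infinite line of ancestors, require that the coordinates of the fixed point go, from some vertex on, to those of the fixed point on the other side.

These data induce a partial isomorphism on the points all of whose coordinates are in the domains. A point in a component already used has only finitely many other coordinates. We add them one at a time, beginning with the oldest, by $\omega$-saturation. Elementary maps preserve $\sim$ and $\not\sim$, so $h$ extends accordingly. A point in a new component is matched with a point of the same history in a new component. So the rich arrays have one complete theory $T_\psi^*$.

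Every model of $T^*_\psi$ is an array. To see this, let $\equiv$ be the union of the $E_{\bar\theta}$. The following properties are expressed by first order schemes true in all arrays.
\begin{itemize}
\item The parent relations form a partial function $f$ without cycles, and the children of each element form a model of $T_\psi$. The relations of $T_\psi$ hold only among siblings.
\item $\equiv$ is an equivalence relation: a composite of two $E_{\bar\theta}$ lies in a finite union of them.
\item If $E_{\bar\theta}(u,u')$, then the relations $E_{(=,\bar\theta)}$ give an isomorphism from the children of $u$ onto those of $u'$. These isomorphisms compose coherently.
\item $E_{(\theta,\bar\theta)}(x,y)$ holds exactly when $E_{\bar\theta}(fx,fy)$ holds and $\theta$ holds of $x,y$ under that isomorphism. For the empty sequence, $E$ is equality.
\end{itemize}
Taking the $\equiv$-classes as vertices recovers an array. If the model is $\omega$-saturated, the array is rich by compactness. By back-and-forth, all rich arrays are therefore $\omega$-saturated.

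The same system counts the types of a point $x$ over a model $N$. If the component of $x$ misses $N$, the type is determined by the history of $x$. Otherwise $f^kx\in N$ for some $k$. The type is then determined by $f^kx$ and the $T_\psi$-types of the first $k$ coordinates. Here each type is taken over the corresponding $M_w$ of $N$ if $w$ is a vertex of $N$, and over $\emptyset$ otherwise. There are at most $|N|$ types of this second form, since $T_\psi$ is $\omega$-stable. So $T^*_\psi$ is superstable.

It remains to realize $\stp(x/A)$ in a rich array, for finite $A$. Suppose the component of $x$ meets $A$. Then the type of $x$ over $A$ has only countably many extensions to a countable model. So it has finite multiplicity, and $\omega$-saturation suffices. Suppose the component misses $A$. Points with the history of $x$, in distinct components missing $A$, are indiscernible over $A$. So they all realize $\stp(x/A)$.
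\end{proofof}

\begin{proofof}{Theorem 6}
A close automorphism of one $M_w$ induces an automorphism of the array, by acting on the corresponding coordinate. By $(**)$, in a rigid rich array every $|M_w|$ lies in $\Sp(\psi)$. In particular $\Sp(\psi)\ne\emptyset$ if such an array exists.

If $\Sp(\psi)=\{\mu\}$, every component of such an array has power $\mu$. No two components are isomorphic, so the array has power at most $2^\mu$. It has power at least $\mu+2^{\aleph_0}$, because there are $2^{\aleph_0}$ histories.

Conversely, let $\mu\in\Sp(\psi)$ and $\mu+2^{\aleph_0}\le\lambda\le2^\mu$. By Theorem 5 we can build a rich array with $\lambda$ components, in which the $M_w$ are rigid, of power $\mu$, and pairwise nonisomorphic. An automorphism of it fixes every vertex, hence every $M_w$ pointwise, hence every point.
\end{proofof}

\begin{example}\em
Let $\psi$ say that the universe is linearly ordered, and that each proper initial segment embeds, by a given function, in the set of values of countably many constants. Then $\Sp(\psi)=\{\aleph_1\}$. So the $\omega$-stable theory $T_\psi$ has rigid $\aleph_\epsilon$-saturated models only in power $\aleph_1$. The countable one-sorted superstable theory $T^*_\psi$ has them exactly in the powers $2^{\aleph_0}\le\lambda\le2^{\aleph_1}$. Thus without NDOP the main theorem of [SS] fails, even for sufficiently large $\lambda$.
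\end{example}

\begin{example}\em
Let $\psi$ say that the sets $\{y:R(x,y)\}$ have pairwise different cardinalities. Then $T_\psi$ has a rigid $\aleph_\epsilon$-saturated model of power $\lambda$ if and only if $\lambda=\aleph_\lambda$.
\end{example}

\begin{example}\em
Let $\psi$ describe a family of distinct subsets of a set named by countably many constants, together with a subfamily equinumerous neither with that set nor with the family. Require both families to be infinite. Then $\psi$ has a model if and only if $2^{\aleph_0}>\aleph_1$. The axioms of $T_\psi$ and $T_\psi^*$ depend only on $\psi$, and these theories have rigid $\aleph_\epsilon$-saturated models if and only if the continuum hypothesis fails. So no absolute property of a superstable theory is equivalent to the existence of a rigid $\aleph_\epsilon$-saturated model.
\end{example}

\end{document}
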